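# The Bandara–McIntosh quadratic estimate without stopping times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Bandara and McIntosh, the quadratic estimate for perturbed Dirac operators on vector bundles with generalised bounded geometry, and deduce their Kato square root theorems. One elementary lemma replaces the decomposition into cones, the stopping time, the iteration over stopping cubes and the appeal to Carleson's theorem. The lemma is proved by a matrix recursion and a telescoping sum.

## 1. Introduction

### 1.1 The theorems

We use the setting of [BM]. Let $M$ be a complete Riemannian manifold whose volume measure satisfies

$$\mu(B(x,sr))\lesssim s^\kappa e^{\lambda sr}\mu(B(x,r))\qquad(s\ge1,\ r>0).\tag{E}$$

Let $\mathcal V$ be a Hermitian bundle of finite rank with *generalised bounded geometry* (GBG). This means that every ball of some fixed radius $\rho\le5$ carries a frame in which the fibre norm is uniformly equivalent to the Euclidean norm of the coordinates.

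The hypotheses refer to a fixed system of Christ cubes ([Ch], [Mo, Prop. 4.2]). There are $\delta\in(0,1)$, scales $t_k=\delta^k$, and successively finer countable partitions $\mathcal D_k$ of $M$, up to null sets, into open sets. Each $Q\in\mathcal D_k$ satisfies

$$B(x_Q,a_0t_k)\subset Q,\qquad \operatorname{diam}Q<C_1t_k,\qquad \mu\{x\in Q:d(x,M\setminus Q)\le\varepsilon t_k\}\lesssim\varepsilon^\eta\mu(Q)\tag{1}$$

for all $\varepsilon>0$, where $\eta>0$ and $0<a_0\le C_1$. We only use $k\ge J$, where $J\ge1$ is fixed and $C_1t_J\le\rho/5$.

A cube $Q$ with ancestor $\hat Q\in\mathcal D_J$ is given the frame of $B(x_{\hat Q},\rho)$. This identifies sections with $\mathbb C^N$-valued functions, where $N$ is the rank. We write

- $\langle u\rangle_Q\in\mathbb C^N$ for the mean of $u$ over $Q$;
- $\xi^Q$ for the section with constant coordinates $\xi\in\mathbb C^N$ on $B(x_{\hat Q},\rho)$, extended by zero;
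- $u_Q=(\langle u\rangle_Q)^Q$, and $rQ=B(x_Q,rt_k)$ for $Q\in\mathcal D_k$.

Let $\Gamma,B_1,B_2$ be operators, and put $\Pi=\Gamma+\Gamma^*$ and $\Pi_B=\Gamma+B_1\Gamma^*B_2$. The hypotheses are as follows.

- **(H1)** $\Gamma$ is closed and densely defined, and $\operatorname{ran}\Gamma\subset\ker\Gamma$.
- **(H2)** $\operatorname{Re}\langle B_1u,u\rangle\gtrsim\|u\|^2$ on $\operatorname{ran}\Gamma^*$, and $\operatorname{Re}\langle B_2u,u\rangle\gtrsim\|u\|^2$ on $\operatorname{ran}\Gamma$.
- **(H3)** $B_1B_2\operatorname{ran}\Gamma\subset\ker\Gamma$ and $B_2B_1\operatorname{ran}\Gamma^*\subset\ker\Gamma^*$.
- **(H4)** The operators act in $L^2(\mathcal V)$, with $M$ and $\mathcal V$ as above.
- **(H5)** $B_1$ and $B_2$ are bounded multiplication operators.
- **(H6)** Each $\varphi\in C_c^\infty(M)$ preserves $\operatorname{dom}\Gamma$, and $[\Gamma,\varphi]$ is a multiplication operator with $|[\Gamma,\varphi]u|\lesssim|\nabla\varphi||u|$.
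- **(H7)** $|\int_Q\Gamma u|\lesssim\mu(Q)^{1/2}\|u\|$ if $u\in\operatorname{dom}\Gamma$ is supported in the cube $Q$, and likewise for $\Gamma^*$.
- **(H8)** There are $c\ge1$ and an operator $\Xi$ such that every $u\in\operatorname{dom}\Pi\cap\operatorname{ran}\Pi$ satisfies $\|\Xi u\|+\|u\|\lesssim\|\Pi u\|$ and
$$\int_{rQ}|u-u_Q|^2\lesssim(1+r^\kappa e^{c\lambda rt_k})(rt_k)^2\int_{crQ}\big(|\Xi u|^2+|u|^2\big)\qquad(Q\in\mathcal D_k,\ r\ge C_1/\delta).$$

In [BM] the last inequality is also assumed at the scales between $t_{k+1}$ and $t_k$, which we do not need. Implicit constants below depend only on the constants in the hypotheses.

**Theorem A** ([BM, Theorem 4.2], the main theorem). *Under (H1)–(H8),*

$$\int_0^\infty\|t\Pi_B(1+t^2\Pi_B^2)^{-1}u\|^2\,\frac{dt}t\simeq\|u\|^2\qquad\big(u\in\overline{\operatorname{ran}\Pi_B}\big).$$

*Hence $\Pi_B$ has a bounded holomorphic functional calculus.*

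For the application, let $\nabla$ be a metric connection on $\mathcal V$. Put $\Delta=\nabla^*\nabla$, and $Su=(u,\nabla u)$ for $u\in W^{1,2}(\mathcal V)$. We use the conditions

$$\operatorname{dom}\Delta\subset W^{2,2}(\mathcal V),\qquad\|\nabla^2u\|\lesssim\|(1+\Delta)u\|,\tag{R}$$

$$\|f-\langle f\rangle_\Omega\|_{L^2(\Omega)}\lesssim r\|f\|_{W^{1,2}(\Omega)}\quad\text{for }f\in W^{1,2}(M)\text{ and balls }\Omega\text{ of radius }r\le1.\tag{P}$$

**Theorem B** ([BM, Theorem 1.1 and §6]). *Let $L=aS^*AS$, where $a$ and $A$ are bounded multiplication operators with $\operatorname{Re}\langle au,u\rangle\gtrsim\|u\|^2$ on $L^2$ and $\operatorname{Re}\langle ASv,Sv\rangle\gtrsim\|Sv\|^2$ on $W^{1,2}$. Then*

$$\operatorname{dom}\sqrt L=W^{1,2}(\mathcal V),\qquad\|\sqrt Lu\|\simeq\|u\|+\|\nabla u\|$$

*in each of the following cases.*

1. *$M$ has bounded Ricci curvature and positive injectivity radius, and $\mathcal V=M\times\mathbb C$.*
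2. *$M$ is as in case 1, and $\mathcal V$ is a tensor bundle satisfying (R).*
3. *(E), (P) and (R) hold, and $\mathcal V$ and $T^*M$ have GBG frames with uniformly bounded covariant derivatives.*

### 1.2 Earlier proofs

The proof in [BM] follows Axelsson–Keith–McIntosh [AKM] and Morris [Mo], and refers to them for several steps. Those papers build on the solution of the Kato conjecture [AHLMT].

The simplest first-order argument I know is the Euclidean one of Auscher–Axelsson–McIntosh [AAM]. For a recent second-order treatment see [BHSTW]. Auscher–Morris–Rosén [AMR] prove case 1 of Theorem B with weights and without the upper Ricci bound. They localise to the Euclidean theorem of [ARR], whose proof uses a double stopping time. See [BR] for further developments.

Every proof known to me rests on the same core. Following [AT], one isolates a principal part $\gamma_t(x)$ and builds test functions for it. Then one

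1. divides the possible values of $\gamma_t(x)$ into narrow cones [HLM, AHMT];
2. runs, for each cone and each cube, a stopping time on the averages of a test function [HM];
3. proves a packing bound for the stopping cubes and iterates it to get a Carleson measure;
4. applies Carleson's embedding theorem.

### 1.3 What is new

The theorems are those of [BM]. What is new is the proof of Lemma 1, which goes directly from the test functions to the square function bound and **replaces all four steps**. It uses only Cauchy–Schwarz and one matrix identity, and it has no parameters to choose. Its constant is linear in the rank, whereas the number of cones is exponential in the rank. To my knowledge this argument has not appeared before.

The rest of the proof uses known ideas in a shortened form. We pass to operators $DB$ as in [AAM, §10.1]. The principal part, the boundary cutoff and the resolvent test functions come from [AT, AHLMT, AKM]. A single almost-orthogonality estimate replaces the separate principal-term estimates of [BM].

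No lemma of [BM] is used. Beyond textbook analysis, the proof of Theorem A quotes two abstract facts:

- $\Pi_B$ is bisectorial under (H1)–(H3) [AKM, Prop. 2.5]. This is needed to state the theorem.
- A bisectorial operator in Hilbert space with the quadratic estimate has a bounded holomorphic functional calculus ([Mc]; see [AKM, §2]).

## 2. The main lemma

Let $\mathcal D_k$, $k\ge k_0$, be successively finer countable partitions of a measure space into sets of finite positive measure. Let $E_k$ denote averaging over the members of $\mathcal D_k$. For a Hermitian matrix $V$ write $V[z]=z^*Vz$.

**Lemma 1.** *For each $k\ge k_0$, let $\alpha_k\ge0$ be an $N\times N$ matrix function that is constant on the members of $\mathcal D_k$. Suppose that for every $k$, every $Q\in\mathcal D_k$ and every unit vector $\xi\in\mathbb C^N$ there is $f\in L^2(Q;\mathbb C^N)$ with*

$$|\xi^*\langle f\rangle_Q|\ge1,\qquad\int_Q\Big(|f|^2+\sum_{j\ge k}\alpha_j[E_jf]\Big)\le K\mu(Q).\tag{2}$$

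*Then for every $\mathbb C^N$-valued $u\in L^2$,*

$$\sum_{k\ge k_0}\int\alpha_k[E_ku]\le4NK^2\int|u|^2 .$$

*Proof.* Fix $n>k_0$ and define matrix functions backwards by

$$V_n=I,\qquad V_k^{-1}=\alpha_k+(E_kV_{k+1})^{-1}.$$

Each $V_k$ is constant on the members of $\mathcal D_k$, and $0<V_k\le E_kV_{k+1}\le I$ for $k<n$.

We use Cauchy–Schwarz in the following form. If $V$ is a bounded positive definite matrix function and $z$ is a vector function, then

$$(E_kV)^{-1}[E_kz]\le E_k\big(V^{-1}[z]\big).\tag{3}$$

To see this, expand $E_k\big(V^{-1}[z-V\zeta]\big)\ge0$ with $\zeta=(E_kV)^{-1}E_kz$.

*The test functions bound $V_k$ from below.* Let $Q,\xi,f$ be as in (2), with $k<n$. By (3),

$$V_j^{-1}[E_jf]\le\alpha_j[E_jf]+E_j\big(V_{j+1}^{-1}[E_{j+1}f]\big).$$

Integrate over $Q$ and iterate from $j=k$ to $n-1$. This gives $V_k^{-1}[\langle f\rangle_Q]\le K$ on $Q$. Hence

$$1\le|\xi^*\langle f\rangle_Q|^2\le V_k[\xi]\;V_k^{-1}[\langle f\rangle_Q]\le K\,V_k[\xi],$$

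so $V_k\ge K^{-1}I$.

*The increments of $V_k$ bound $\alpha_k$.* Put $W=E_kV_{k+1}$. The recursion gives $W-V_k=V_k\alpha_kW=W\alpha_kV_k$, so

$$W-V_k=V_k\alpha_kV_k+V_k\alpha_kW\alpha_kV_k\ge V_k\alpha_kV_k.$$

Take traces. The scalar functions $\sigma_k=2N-\operatorname{tr}V_k$ lie in $[N,2N]$ and satisfy

$$\sigma_k-E_k\sigma_{k+1}\ge\operatorname{tr}(\alpha_kV_k^2)\ge K^{-2}\operatorname{tr}\alpha_k.$$

*Telescoping.* By (3) with $V=\sigma_{k+1}I$,

$$\int\frac{|E_{k+1}u|^2}{\sigma_{k+1}}-\int\frac{|E_ku|^2}{\sigma_k}\ \ge\ \int|E_ku|^2\Big(\frac1{E_k\sigma_{k+1}}-\frac1{\sigma_k}\Big)\ \ge\ \frac1{4N^2K^2}\int\alpha_k[E_ku].$$

Sum over $k_0\le k<n$, use $\sigma_n=N$, and let $n\to\infty$. ∎

The recursion is a matrix version of the series–parallel law for resistances on a tree. The idea of using its monotonicity in the scale was suggested by the subadditive energies of homogenisation theory [AKuM]. The quantity $|E_ku|^2/\sigma_k$ in the last step comes from the Bellman function proof of Carleson's embedding theorem [NTV].

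## 3. The quadratic estimate for $DB$

**Proposition 2.** *Assume (H4). Let $D$ be self-adjoint and satisfy (H6)–(H8) in place of both $\Gamma$ and $\Pi$. Let $B$ be a bounded multiplication operator with $\operatorname{Re}\langle Bf,f\rangle\gtrsim\|f\|^2$ on $\mathcal R=\overline{\operatorname{ran}D}$. Put $T=DB$ and $\Theta_t=tT(1+t^2T^2)^{-1}$. Then*

$$\int_0^\infty\|\Theta_tf\|^2\,\frac{dt}t\simeq\|f\|^2\qquad(f\in\mathcal R).$$

First note that (H6) extends to bounded Lipschitz functions $\varphi$. By cutting off and mollifying, choose $\varphi_n\in C_c^\infty$ with $\varphi_n\to\varphi$ and $\nabla\varphi_n\to\nabla\varphi$ boundedly almost everywhere. For $v\in\operatorname{dom}D$, (H6) shows that $[D,\varphi_n]v$ is Cauchy in $L^2$. Since $D$ is closed, $\varphi v\in\operatorname{dom}D$ and $|[D,\varphi]v|\lesssim|\nabla\varphi||v|$.

### 3.1 Resolvents

Let $p$ be the orthogonal projection onto $\mathcal R$. The operator $B_0=pB|_{\mathcal R}$ is strictly accretive, hence invertible, and $B_0^{-1}$ is strictly accretive too. On $\mathcal R$ we have $T=DB_0$, so

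$$1+itT=(B_0^{-1}+itD)B_0\qquad(t\in\mathbb R).$$

The first factor and its adjoint are bounded below, uniformly in $t$. Also, $B_0^{-1}pB$ is a bounded projection onto $\mathcal R$, and $T$ vanishes on its kernel. Therefore

$$R_t=(1+itT)^{-1},\qquad P_t=R_tR_{-t},\qquad\Theta_t=tTP_t=\tfrac1{2i}(R_{-t}-R_t)$$

are uniformly bounded on $L^2$ and preserve $\mathcal R$. For $s,t>0$ we have

$$\|\Theta_tDv\|\lesssim\frac{\|v\|}t,\qquad\|\Theta_tR_s\|\lesssim\frac ts,\qquad\|\Theta_tf\|\lesssim\|\Theta_sf\|\ \text{ if }\delta s\le t\le s.\tag{4}$$

The first bound follows from $Dv=TB_0^{-1}pv$ and $t\Theta_tT=1-P_t$. The second follows from $isTR_s=1-R_s$. The third follows from $\Theta_t=\big(\frac tsP_t+\frac st(1-P_t)\big)\Theta_s$.

There is also $\beta>0$ such that, for every cube $Q$ and every $t>0$,

$$\int_Q|\Theta_tg|^2\lesssim\int e^{-\beta d(x,Q)/t}|g|^2.\tag{5}$$

This is the usual exponential weight argument. Put $\varphi=e^{-\beta d(\cdot,Q)/(2t)}$ and $u=R_{\pm t}g$. Then

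$$(1\pm itT)(\varphi u)=\varphi g\pm it[D,\varphi]Bu.$$

Since $t|\nabla\varphi|\le\beta\varphi$, we get $\|\varphi u\|\le C\|\varphi g\|+C\beta\|\varphi u\|$. Take $\beta=1/(2C)$.

### 3.2 Averages of $Dv$

For $v\in\operatorname{dom}D$, $Q\in\mathcal D_k$ and $0<\varepsilon\le1$,

$$\mu(Q)^{1/2}|\langle Dv\rangle_Q|\lesssim\varepsilon^{\eta/2}\|1_QDv\|+(\varepsilon t_k)^{-1}\|1_Qv\|.\tag{6}$$

Indeed, choose $0\le\varphi\le1$ supported in $Q$, with Lipschitz constant at most $(\varepsilon t_k)^{-1}$, and equal to $1$ where $d(x,M\setminus Q)\ge2\varepsilon t_k$. Integrate the identity

$$Dv=D(\varphi v)-[D,\varphi]v+(1-\varphi)Dv$$

over $Q$. Bound the first term by (H7). Bound the other two by Cauchy–Schwarz, using (H6) for the second and (1) for the third.

### 3.3 The principal part

For $Q\in\mathcal D_k$ and $r\ge C_1$, (E) and (1) give

$$\mu(rQ)\lesssim r^\kappa e^{\lambda rt_k}\mu(Q),\qquad\sum_{Q\in\mathcal D_k}1_{rQ}\lesssim r^\kappa e^{3\lambda rt_k}.\tag{7}$$

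The second bound follows from the first, because the cubes with $x\in rQ$ are disjoint and satisfy $Q\subset B(x,2rt_k)\subset3rQ$.

Fix the least $k_0\ge J$ with $4c\lambda t_{k_0}\le\beta/2$. From now on $k\ge k_0$. For $Q\in\mathcal D_k$ put $\omega_Q=e^{-\beta d(\cdot,Q)/t_k}$. With $m$ running over the integers $m\ge C_1/\delta$, we have

$$\omega_Q\lesssim\sum_me^{-\beta m}1_{mQ},\qquad\text{and so by (7)}\qquad\int\omega_Q\lesssim\mu(Q).\tag{8}$$

Define the principal part $G_k$ and the matrices $\alpha_k\ge0$ by

$$G_ku=\sum_{Q\in\mathcal D_k}1_Q\,\Theta_{t_k}u_Q,\qquad\alpha_k[\xi]=\frac1{\mu(Q)}\int_Q|\Theta_{t_k}\xi^Q|^2\quad\text{on }Q\in\mathcal D_k.$$

By these definitions, (5) and (8),

$$\int_Q|G_ku|^2=\int_Q\alpha_k[E_ku]\lesssim\mu(Q)|\langle u\rangle_Q|^2\qquad(Q\in\mathcal D_k).\tag{9}$$

We claim that

$$\sum_{k\ge k_0}\|(\Theta_{t_k}-G_k)f\|^2\lesssim\|f\|^2\qquad(f\in\mathcal R).\tag{10}$$

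First let $u\in\operatorname{dom}D\cap\operatorname{ran}D$. On $Q\in\mathcal D_k$ we have $(\Theta_{t_k}-G_k)u=\Theta_{t_k}(u-u_Q)$. Apply (5) and (8), then (H8) and (7), and finally the choice of $k_0$:

$$\begin{aligned}\|(\Theta_{t_k}-G_k)u\|^2&\lesssim\sum_me^{-\beta m}\sum_{Q\in\mathcal D_k}\int_{mQ}|u-u_Q|^2\\&\lesssim t_k^2\|Du\|^2\sum_mm^{2\kappa+2}e^{(4c\lambda t_k-\beta)m}\lesssim t_k^2\|Du\|^2.\end{aligned}\tag{11}$$

Now split $f\in\mathcal R$ into the orthogonal spectral pieces $f_j=1_{[1/t_j,\,1/t_{j+1})}(|D|)f$, $j\in\mathbb Z$. They satisfy

$$\|Df_j\|\le\|f_j\|/t_{j+1},\qquad f_j=Dv_j\ \text{ with }\ \|v_j\|\le t_j\|f_j\|.$$

If $j\le k$, apply (11) to $f_j$. If $j>k$, bound $\Theta_{t_k}f_j$ by (4), and bound $G_kf_j$ by (9) and (6) with $\varepsilon=\delta^{(j-k)/2}$. In both cases

$$\|(\Theta_{t_k}-G_k)f_j\|\lesssim\delta^{\theta|j-k|}\|f_j\|,\qquad\theta=\min(\eta/4,1/2).$$

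Young's inequality for sequences gives (10).

### 3.4 Test functions

We check the hypothesis of Lemma 1. Fix $Q\in\mathcal D_k$ and a unit vector $\xi$. With $0<\varepsilon\le1$ to be chosen, put

$$w=1_{\{d(\cdot,Q)<t_k\}}\,\xi^Q,\qquad s=\varepsilon^2t_k,\qquad g=R_sw-w,\qquad f=\xi^Q+g.$$

By (8), $\|g\|\lesssim\|w\|\lesssim\mu(Q)^{1/2}$, so $\int_Q|f|^2\lesssim\mu(Q)$. Moreover $g=Dv$, where $v=-isBR_sw$ has norm $\lesssim s\,\mu(Q)^{1/2}$. Thus (6) gives $|\langle g\rangle_Q|\lesssim\varepsilon^{\eta/2}+\varepsilon$. Fix $\varepsilon$, independently of $Q$ and $\xi$, so that $|\langle g\rangle_Q|\le\frac12$. Then $|\xi^*\langle f\rangle_Q|\ge\frac12$.

All subcubes of $Q$ use the same frame, so $G_j\xi^Q=\Theta_{t_j}\xi^Q$ on $Q$ for $j\ge k$. Hence on $Q$,

$$G_jf=\Theta_{t_j}(\xi^Q-w)+\Theta_{t_j}R_sw-(\Theta_{t_j}-G_j)g.$$

Wherever $\xi^Q-w\ne0$ we have $d(x,Q)\ge t_k$, and so

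$$e^{-\beta d(x,Q)/t_j}\le e^{-\beta(t_k/t_j-1)}\omega_Q(x)\lesssim(t_j/t_k)^2\omega_Q(x).$$

By (5) and (8), the first term therefore has squared $L^2(Q)$ norm $\lesssim(t_j/t_k)^2\mu(Q)$. The second term has the same bound by (4). For the third we use (10), since $g\in\mathcal R$. Summing over $j$,

$$\sum_{j\ge k}\int_Q\alpha_j[E_jf]=\sum_{j\ge k}\int_Q|G_jf|^2\lesssim\mu(Q).$$

So $2f$ satisfies (2) with a uniform $K$. Lemma 1 and (9) give

$$\sum_{k\ge k_0}\|G_ku\|^2\lesssim\|u\|^2\qquad(u\in L^2).\tag{12}$$

### 3.5 End of the proof of Proposition 2

Let $f\in\mathcal R$. The coercivity in (H8) forces $f_j=0$ once $t_j$ exceeds a fixed constant. So $f=Dv$ with $\|v\|\lesssim\|f\|$. By (4), (10) and (12),

$$\int_0^\infty\|\Theta_tf\|^2\frac{dt}t\lesssim\sum_{k\ge k_0}\|\Theta_{t_k}f\|^2+\|v\|^2\int_{t_{k_0}}^\infty\frac{dt}{t^3}\lesssim\|f\|^2.$$

The same bound holds for the operators $\widetilde\Theta_t$ built from $DB^*$. The identity $\langle BTu,g\rangle=\langle Bu,DB^*g\rangle$ passes to resolvents and gives $\langle B\Theta_tu,g\rangle=\langle Bu,\widetilde\Theta_tg\rangle$.

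On $\mathcal R$ the operator $T=DB_0$ has dense domain and dense range. Hence $P_tf\to f$ as $t\to0$, and $P_tf\to0$ as $t\to\infty$. Since $t\,\partial_tP_t=-2\Theta_t^2$,

$$\|f\|^2\lesssim|\langle Bf,f\rangle|=2\Big|\int_0^\infty\langle B\Theta_tf,\widetilde\Theta_tf\rangle\frac{dt}t\Big|\lesssim\Big(\int_0^\infty\|\Theta_tf\|^2\frac{dt}t\Big)^{1/2}\|f\|.$$

This is the lower bound. ∎

## 4. Proof of Theorem A

On $L^2(\mathcal V\oplus\mathcal V)$ put

$$D=\begin{pmatrix}0&\Gamma^*\\\Gamma&0\end{pmatrix},\qquad B=\begin{pmatrix}B_1&0\\0&B_2\end{pmatrix},\qquad\text{so that}\quad\mathcal R=\overline{\operatorname{ran}\Gamma^*}\oplus\overline{\operatorname{ran}\Gamma}.$$

Then $D$ is self-adjoint, and $B$ is strictly accretive on $\mathcal R$. Hypothesis (H7) passes to $D$. So does (H6), because $[\Gamma^*,\varphi]=-[\Gamma,\bar\varphi]^*$.

To check (H8), note that by (H1) the spaces $\overline{\operatorname{ran}\Gamma}\subset\ker\Gamma$ and $\overline{\operatorname{ran}\Gamma^*}\subset\ker\Gamma^*$ are orthogonal. We have $\Gamma v=\Pi v'$, where $v'$ is the orthogonal projection of $v$ onto $\overline{\operatorname{ran}\Gamma^*}$. So $\operatorname{ran}\Gamma\subset\operatorname{ran}\Pi$, and likewise $\operatorname{ran}\Gamma^*\subset\operatorname{ran}\Pi$. Thus if $(f_1,f_2)\in\operatorname{dom}D\cap\operatorname{ran}D$, both components lie in $\operatorname{dom}\Pi\cap\operatorname{ran}\Pi$, and $D(f_1,f_2)=(\Pi f_2,\Pi f_1)$. So (H8) holds for $D$ with $\Xi\oplus\Xi$, and Proposition 2 applies.

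Define $U:\mathcal R\to L^2(\mathcal V)$ by $U(f_1,f_2)=B_1f_1+f_2$. Since $f_1\perp f_2$, (H2) gives $\|f_1\|^2\lesssim\operatorname{Re}\langle Uf,f_1\rangle$. Hence $\|Uf\|\simeq\|f\|$, and $U\mathcal R$ is closed. It contains $\overline{\operatorname{ran}\Pi_B}$, because $\Pi_Bv=U(\Gamma^*B_2v,\Gamma v)$.

For $f\in\mathcal R\cap\operatorname{dom}T$ we have $\Gamma f_2=0$ by (H1) and $\Gamma^*B_2B_1f_1=0$ by (H3). So $Uf\in\operatorname{dom}\Pi_B$ and

$$\Pi_BUf=\Gamma B_1f_1+B_1\Gamma^*B_2f_2=UTf.$$

It follows that $(1+it\Pi_B)^{-1}U=UR_t$ on $\mathcal R$. Therefore

$$\|t\Pi_B(1+t^2\Pi_B^2)^{-1}Uf\|=\|U\Theta_tf\|\simeq\|\Theta_tf\|\qquad(f\in\mathcal R).$$

Proposition 2 now gives the quadratic estimate, and McIntosh's theorem gives the functional calculus. ∎

The smooth structure was used only to extend (H6) to Lipschitz functions. The proof therefore also gives the metric measure space version in [BM, §9], where (H6) is assumed in that form. One reads $|\nabla\varphi|$ as the pointwise Lipschitz constant.

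## 5. Proof of Theorem B

**Case 3.** As in [BM], we apply Theorem A on $\mathcal W=\mathcal V\oplus\big(\mathcal V\oplus(T^*M\otimes\mathcal V)\big)$ with

$$\Gamma=\begin{pmatrix}0&0\\S&0\end{pmatrix},\qquad B_1=\begin{pmatrix}a&0\\0&0\end{pmatrix},\qquad B_2=\begin{pmatrix}0&0\\0&A\end{pmatrix}.$$

Hypotheses (H1)–(H5) are immediate, and (H6) is the Leibniz rule.

The induced frames of $\mathcal W$ have bounded covariant derivatives. The coordinates of a section are the fibre inner products $u_i=(u,\tilde e_i)$ with the dual frame. Since the connection is metric, $|\tilde e_i|+|\nabla\tilde e_i|\lesssim1$.

*Hypothesis (H7).* Take $\psi\in C_c^\infty(B(x_{\hat Q},\rho))$ equal to $1$ near $\overline Q$. If $u\in\operatorname{dom}\Gamma$ is supported in $Q$, then

$$\int_Q(\Gamma u)_i=\langle\Gamma u,\psi\tilde e_i\rangle=\langle u,\Gamma^*(\psi\tilde e_i)\rangle,$$

and $|\Gamma^*(\psi\tilde e_i)|\lesssim1$ on $Q$. Cauchy–Schwarz gives (H7). The same argument applies to $\Gamma^*$.

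*Coercivity in (H8).* Take $\Xi=\nabla$. An element of $\operatorname{dom}\Pi\cap\operatorname{ran}\Pi$ has the form $u=(v,Sz)$ with $v\in W^{1,2}(\mathcal V)$ and $z\in\operatorname{dom}\Delta$. Then $\Pi u=((1+\Delta)z,Sv)$. Since $\|Sz\|\le\|(1+\Delta)z\|$, (R) gives $\|u\|+\|\nabla u\|\lesssim\|\Pi u\|$.

*The Poincaré inequality in (H8).* By (7) it suffices to show that

$$\int_{rQ}|u-u_Q|^2\lesssim\frac{\mu(rQ)}{\mu(Q)}(rt_k)^2\int_{rQ}\big(|\nabla u|^2+|u|^2\big).$$

If $rt_k>\rho/5$, this follows from $|u_Q|^2\lesssim\mu(Q)^{-1}\int_Q|u|^2$. Otherwise $rQ\subset B(x_{\hat Q},2\rho/5)$, and in the frame of $Q$ we have

$$\int_{rQ}|u_i-\langle u_i\rangle_Q|^2\le4\,\frac{\mu(rQ)}{\mu(Q)}\int_{rQ}|u_i-\langle u_i\rangle_{rQ}|^2.$$

Apply (P) to $u_i$, cut off inside the chart, and use $|\nabla u_i|\lesssim|\nabla u|+|u|$.

By Theorem A, $\operatorname{sgn}\Pi_B$ is bounded. Multiplication by it interchanges $\Pi_B$ and $\sqrt{\Pi_B^2}$, so these operators have the same domain and equivalent norms. Finally, $\Pi_B^2$ is block diagonal with first entry $L$, and $\Pi_B(u,0)=(0,Su)$. Hence $\operatorname{dom}\sqrt L=\operatorname{dom}S$ and $\|\sqrt Lu\|\simeq\|Su\|$.

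**Case 2.** We use the same classical geometry as [BM]. A lower Ricci bound gives (E) by the Bishop–Gromov theorem and (P) by Buser's inequality [SC, §5.6].

Bounded Ricci curvature and positive injectivity radius give harmonic coordinates on all balls of a fixed radius, with $\frac12I\le(g_{ij})\le2I$ and $|\partial_lg_{ij}|\lesssim1$ (Anderson; see [He, §1.2]). The Christoffel symbols are then bounded. So the coordinate frames of all tensor bundles are GBG frames with bounded covariant derivatives, and case 3 applies.

**Case 1.** It remains to check (R) for functions. For $u\in C_c^\infty(M)$, Bochner's formula gives

$$\|\nabla^2u\|^2=\|\Delta u\|^2-\int\operatorname{Ric}(\nabla u,\nabla\bar u)\lesssim\|(1+\Delta)u\|^2.$$

On a complete manifold $C_c^\infty(M)$ is a core for $\Delta$ [St], so (R) follows. ∎
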